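\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On the Image Conjecture over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\ldots,a_n$ be a regular sequence generating an ideal $\fa$ of a commutative ring $A$. Van den Essen, Wright and Zhao proved that the image of the operators $\p_{z_i}-a_i$ is a Mathieu subspace of $A[z_1,\ldots,z_n]$ when $A$ has prime characteristic. We determine, with no hypothesis on $A$, exactly when this conclusion holds: if and only if $n=1$ or the $\fa$-adic order of $N!$ is at least $N-o(N)$. We also give criteria for sequences which are not regular, and prove a non-archimedean form of the Factorial Conjecture in one variable.
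\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring, let $a_1,\ldots,a_n\in A$, and put
$$B=A[z_1,\ldots,z_n],\qquad \fa=Aa_1+\cdots+Aa_n,\qquad \cM=\sum_{i=1}^n(\p_i-a_i)B,$$
where $\p_i=\p/\p z_i$. Zhao's Image Conjecture \cite{Z1}, in the form stated in \cite{EWZ}, predicts that $\cM$ is a Mathieu subspace when $A$ contains a field and the $a_i$ form a regular sequence. Van den Essen, Wright and Zhao proved it in characteristic $p$ (\cite{EWZ}, Theorem 2.2). In characteristic zero they proved it for $n=1$ and $\fa$ radical (\cite{EWZ}, Theorem 2.8), and van den Essen and Zhao added the case where $n=1$ and $A$ is a UFD (\cite{EZ}, Theorem 7.1).

In characteristic zero the conjecture implies the Jacobian Conjecture, to which Alp\"oge announced a counterexample in July 2026. Long then gave small counterexamples to related conjectures (\cite{L1}, \cite{L2}), and Dvorsky turned one of them into a counterexample to the Image Conjecture with $n=5$ (\cite{D}). Van Rijn's counterexample to the Generalized Vanishing Conjecture, reported in \cite{W}, gives one with $n=3$ in the same way.

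Thus the assertion is true in characteristic $p$ and false in characteristic zero. It also makes sense for the rings in between, such as $\Z[x]$, and the purpose of this paper is to find the exact dividing line among all commutative rings (Theorem \ref{main}). We know of no earlier result on the mixed characteristic case.

We will use two conditions on an element $f\in B$:
\begin{equation}\text{$f^m\in\cM$ for $m\gg0$;}\tag{M1}\end{equation}
\begin{equation}\text{for each $g\in B$, $gf^m\in\cM$ for $m\gg0$.}\tag{M2}\end{equation}

\begin{defi}[Zhao \cite{Z2}]
$\cM$ is a {\it Mathieu subspace} if every $f$ satisfying (M1) satisfies (M2).
\end{defi}

Requiring (M1) for all $m\ge1$ leads to the same notion, as one sees on replacing $f$ by a power. The answer to our question is expressed by the following invariant.

\begin{defi}
For $x\in A$ let $\ord(x)=\sup\{j\,|\,x\in\fa^j\}$. The {\it factorial index} of $\fa$ is
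$$\phi(\fa)=\lim_{N\to\infty}\frac{\ord(N!)}{N}\in[0,\infty].$$
\end{defi}

The limit exists and equals the supremum, because $N\mapsto\ord(N!)$ is superadditive.

\section{The Image Conjecture}\label{IC}

Here is the main result.

\begin{theo}\label{main}
Let $A$ be any commutative ring and let $a_1,\ldots,a_n$ be a regular sequence in $A$. Then $\cM$ is a Mathieu subspace of $B$ if and only if $n=1$ or $\phi(\fa)\ge1$.
\end{theo}

\begin{rema}\label{index}
If $A$ has positive characteristic then $\phi(\fa)=\infty$, so Theorem 2.2 of \cite{EWZ} is a special case. If $\fa$ contains no positive integer then $\phi(\fa)=0$. Suppose $\fa$ contains a positive integer $q$. For a prime $p\,|\,q$ put $A_{(p)}=A\otimes\Z_{(p)}$ and
$$\nu_p=\lim_j\frac{\ord(p^j)}j=\sup_j\frac{\ord(p^j)}j\in(0,\infty],$$
the order being computed in $A_{(p)}$. Since $A/\fa^j=\prod_{p|q}A_{(p)}/\fa^jA_{(p)}$ and $v_p(N!)\sim N/(p-1)$, we have
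$$\phi(\fa)=\min_{p|q}\frac{\nu_p}{p-1}.$$
For Noetherian $A$, the inequality $\nu_p\ge p-1$ says that $p$ is integral over $\fa^{p-1}A_{(p)}$ (\cite{HS}, Corollary 6.9.1). The threshold is thus the radius of convergence $|p|^{1/(p-1)}$ of the $p$-adic exponential, familiar from the work of Dwork.
\end{rema}

\begin{exam}
Let $n\ge2$. For the sequence $p^{1/e},x_2,\ldots,x_n$ in $\Z[p^{1/e}][x_2,\ldots,x_n]$, $\cM$ is a Mathieu subspace exactly when $e\ge p-1$. For the sequence $q,x_2,\ldots,x_n$ in $\Z[x_2,\ldots,x_n]$, with $q\ge2$, it is one exactly when $q=2$.
\end{exam}

Much of the proof works for arbitrary sequences. Let $B_N$ be the module of polynomials of degree at most $N$. For a positive integer $q$, call $\cM$ {\it $q$-tempered} if for every $\epsilon>0$ we have $q^{\lceil\epsilon N\rceil}B_N\subset\cM$ for $N\gg0$.

\begin{theo}\label{general}
Let $a_1,\ldots,a_n$ be arbitrary elements of a commutative ring $A$.
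\begin{enumerate}
\item[i)] Suppose $\cM$ is $q$-tempered, and let $\fr$ be the radical of $\fa+qA$. Then $f$ satisfies {\rm(M2)} if and only if $f\in\fr B$. Moreover $\cM$ is a Mathieu subspace if and only if $A\cap\cM\subset\fr$.
\item[ii)] If $n\ge3$ and $\cM$ is a Mathieu subspace, then $\cM$ is $q$-tempered for some $q$.
\end{enumerate}
\end{theo}

\begin{corol}\label{fields}
Let $a_1,\ldots,a_n$ be arbitrary elements of an algebra $A$ over a field $k$.
\begin{enumerate}
\item[i)] If $k$ has characteristic $p$, then $\cM$ is a Mathieu subspace if and only if
$$(a_1^p,\ldots,a_n^p):(a_1\cdots a_n)^{p-1}\subset\sqrt\fa.$$
\item[ii)] If $k$ has characteristic zero, then $\cM$ is a Mathieu subspace if and only if $n=1$ or $\cM=B$.
\end{enumerate}
\end{corol}

In this section we show that $\phi(\fa)\ge1$ is sufficient in Theorem \ref{main}. Its necessity is proved in Section \ref{three} for $n\ge3$ and in Section \ref{two} for $n=2$. The case $n=1$ occupies Sections \ref{one} and \ref{fact}.

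We first fix some notation. Let $M=B/\cM$, let $M_N$ be the image of $B_N$ (zero if $N<0$), and write $\equiv$ for congruence modulo $\cM$. The divided derivatives $\p^{[\beta]}$, defined by $\p^{[\beta]}z^\alpha=\binom\alpha\beta z^{\alpha-\beta}$, commute with each $\p_i-a_i$. Hence they preserve the $A$-module $\cM$. For $g\in B$ we have $a^\beta g\equiv\p^\beta g=\beta!\,\p^{[\beta]}g$, so
\begin{equation}\label{basic}
\fa^jM_N\subset\sum_{|\beta|=j}\beta!\,M_{N-j},\qquad\text{and in particular}\qquad\fa^{N+1}M_N=0.
\end{equation}
We freely use the estimates $v_p(N!)=N/(p-1)+O(\log N)$ and $v_p\binom Ni\le\log_2N$, due to Legendre and Kummer.

\begin{proof}[Proof of Theorem \ref{general} i)]
Let $I\subset\fr$ be a finitely generated ideal. By (\ref{basic}) we have $\fa^{nq}M_N\subset qM_N$. So there is a $K$ such that $I^KM_N\subset qM_N$ for all $N$. As $\cM$ is $q$-tempered, it follows that for each $d\ge1$
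\begin{equation}\label{small}
I^jM_{dj}=0\quad\text{for }j\gg0.
\end{equation}
Hence every $f\in\fr B$ satisfies (M2).

Conversely, let $f$ satisfy (M2), and let $\kappa$ be the residue field of a prime containing $\fr$. It has characteristic $p>0$, and $\cM$ maps into $\sum\p_i\kappa[z]$. No element of this space involves a monomial whose exponents are all congruent to $-1$ modulo $p$. But the image of $(z_1\cdots z_n)^{p-1}f^{p^k}$, for $k\ge1$, involves only such monomials. So $f$ maps to zero in $\kappa[z]$, and therefore $f\in\fr B$.

Elements of $A\cap\cM$ satisfy (M1). Thus they lie in $\fr$ if $\cM$ is a Mathieu subspace.

Finally, assume $A\cap\cM\subset\fr$, and suppose that some $f\notin\fr B$ satisfies (M1). Let $cz^\alpha$ be the greatest term of $f$, in the graded lexicographic order, with $c\notin\fr$. Write $f=f_0+f_1$, where $f_1$ is the sum of the terms greater than $cz^\alpha$. The coefficients of $f_1$ generate an ideal $I\subset\fr$. Take $d\ge\max(1,\deg f)$. For $m\gg0$,
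$$0\equiv\p^{[m\alpha]}f^m=c^m+\sum_{j=1}^m\binom mj\p^{[m\alpha]}(f_0^{m-j}f_1^j),$$
and $\p^{[m\alpha]}(f_0^{m-j}f_1^j)\in I^jB_{dj}$. By (\ref{small}) there is a $j_0$, independent of $m$, such that the summands with $j>j_0$ lie in $\cM$. Choose $e$ with $q^eM_{dj_0}=0$, and take $m$ divisible by $j_0!\,q^e$. Then $q^e$ divides $\binom mj=\frac mj\binom{m-1}{j-1}$ for $1\le j\le j_0$, so the other summands lie in $\cM$ too. Hence $c^m\in A\cap\cM\subset\fr$, a contradiction.
\end{proof}

To connect temperedness with the factorial index we need an upper and a lower bound for the torsion in $M$.

\begin{lemma}\label{growth}
Suppose $A=A_{(p)}$ and $\fa$ contains a power of $p$. If
$$\Gamma>\max\left(0,\ \frac1{\nu_p}-\frac1{p-1}\right),$$
then $p^{\lceil\Gamma N\rceil}M_N=0$ for $N\gg0$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $s$ be least with $p^s\in\fa^j$, let $s'=\min_{|\beta|=j}v_p(\beta!)$, and let $e=\max(0,s-s')$. As $j\to\infty$ we have $s/j\to1/\nu_p$ and $s'/j\to1/(p-1)$. So we can fix $j$ with $e/j<\Gamma$. By (\ref{basic}),
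$$p^{s+e}M_N\subset p^e\fa^jM_N\subset p^sM_{N-j}.$$
Iterating gives $p^{s+e(\lfloor N/j\rfloor+1)}M_N=0$.
\end{proof}

For the lower bound we use the local cohomology module
$$H=\varinjlim_s A/(a_1^s,\ldots,a_n^s),$$
whose transition maps are multiplication by $a_1\cdots a_n$. For $\beta\in\Z^n$ let $\eta_\beta\in H$ be the class of $\prod a_i^{s-1-\beta_i}$ in the $s$-th term, for $s$ large. Then $a^\gamma\eta_\beta=\eta_{\beta-\gamma}$, and $\eta_\beta=0$ if $\beta$ has a negative entry. In particular, for coefficients $X_\gamma\in A$,
\begin{equation}\label{coeff}
\Big(\sum_{|\gamma|=j}X_\gamma a^\gamma\Big)\eta_\beta=X_\beta\,\eta_0\qquad\text{when $\beta\ge0$ and $|\beta|=j$.}
\end{equation}
The next lemma extends to several variables the congruence in Proposition 2.10 of \cite{EWZ}.

\begin{lemma}\label{Lambda}
The $A$-linear map $\Lambda:B\to H$ with $\Lambda(z^\beta)=\beta!\,\eta_\beta$ vanishes on $\cM$. If $a_1,\ldots,a_n$ is regular, then the annihilator of $\eta_0$ is $\fa$, and hence $A\cap\cM=\fa$.
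\end{lemma}

\begin{proof}
One checks at once that $\Lambda(\p_iz^\beta)=a_i\Lambda(z^\beta)$. For a regular sequence the transition maps are injective; we recall why. Suppose $a_ix$ lies in the ideal generated by $a_i^{e_i+1}$ and the $a_j^{e_j}$, $j\ne i$. Then $a_i(x-ba_i^{e_i})$ is a combination of the $a_j^{e_j}$, $j\ne i$, for some $b$. Raising members of a regular sequence to powers keeps it regular, and the relations on a regular sequence are generated by the Koszul relations (\cite{Mats}, Theorems 16.1 and 16.5). Hence $x\in(a_1^{e_1},\ldots,a_n^{e_n})$.
\end{proof}

\begin{propo}\label{temp}
If $\phi(\fa)\ge1$, then $\cM$ is $q$-tempered for some positive integer $q\in\fa$. Conversely, if $a_1,\ldots,a_n$ is regular and $\cM$ is $q$-tempered for some $q$, then $\phi(\fa)\ge1$.
\end{propo}

\begin{proof}
If $\phi(\fa)\ge1$, then $\fa$ contains a positive integer $q$, and $\nu_p\ge p-1$ for all $p\,|\,q$. By (\ref{basic}), $M$ is the direct sum of the modules $M\otimes\Z_{(p)}$ with $p\,|\,q$. Apply Lemma \ref{growth} to each.

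For the converse let $e=\lceil\epsilon N\rceil$ with $N\gg0$. By Lemma \ref{Lambda}, $x=q^eN!$ kills all $\eta_\beta$ with $|\beta|\le N$. If $\ord(x)=j\le N$, write $x$ as a form of degree $j$ in the $a_i$. By (\ref{coeff}) its coefficients lie in $\fa$, contrary to the choice of $j$. So $\ord(x)>N$. Since $x$ divides $(N+qe)!$, we get $\phi(\fa)\ge1/(1+q\epsilon)$ for every $\epsilon>0$.
\end{proof}

Combining Theorem \ref{general} i), Lemma \ref{Lambda} and Proposition \ref{temp} we obtain:

\begin{corol}\label{suff}
If $a_1,\ldots,a_n$ is regular and $\phi(\fa)\ge1$, then $\cM$ is a Mathieu subspace, and $f$ satisfies {\rm(M1)} if and only if all its coefficients lie in $\sqrt\fa$.
\end{corol}

\section{Necessity of the condition in three or more variables}\label{three}

The polynomial in the next lemma is modelled on those of Long \cite{L1}, and the cancellation in the proof is of the beta-binomial type used in \cite{L2}. What we need in addition is the freedom given by the parameters $k$, $\lambda$ and $t$.

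\begin{lemma}\label{halve}
Let $n\ge2$ and suppose $\cM$ is a Mathieu subspace. Let $k\ge1$, $\lambda\in A$ and $c,t\in A[z_3,\ldots,z_n]$, and put $y=z_1+tz_2$. If
$$c^m\lambda^{m+j}y^{km}z_2^j\equiv0\quad\text{for all $m\gg0$ and all $j\ge m$,}$$
then $m!\,c^m\lambda^my^{km}\equiv0$ for $m\gg0$.
\end{lemma}

\begin{proof}
Put $b=a_2-ta_1$ and $u=1+\lambda z_2$, and let
$$f=c\,y^ku^{k+1}(b-\lambda a_1y).$$
Use $y,z_2$ as coordinates over $A[z_3,\ldots,z_n]$. The corresponding partial derivatives are $\p_1$ and $\p_2-t\p_1$. Modulo $\cM$, factors $a_1$ and $b$ can be replaced by these two operators. With $K=km$ and $r\in\{0,1\}$ this gives
$$u^rf^m=c^m\sum_{i=0}^m\binom mi(-\lambda)^ia_1^ib^{m-i}y^{K+i}u^{K+m+r}\equiv c^m\lambda^my^KP_r(u),$$
where
$$P_r(X)=\sum_{i=0}^m(-1)^i\binom mi\frac{(K+i)!}{K!}\,\frac{(K+m+r)!}{(K+i+r)!}\,X^{K+i+r}\in\Z[X].$$
By the binomial theorem,
$$P_0=\frac{(K+m)!}{K!}X^K(1-X)^m,\qquad P_1=\frac{(K+m+1)!}{K!}\int_0^Xs^K(1-s)^m\,ds.$$
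The beta integral gives $P_1(1)=m!$. So $P_0$ and $P_1-m!$ are divisible by $(X-1)^m$ in $\Z[X]$, and their values at $u$ are integer combinations of the $(\lambda z_2)^j$ with $j\ge m$. By hypothesis, then, $f^m\equiv0$ and $uf^m\equiv m!\,c^m\lambda^my^K$ for $m\gg0$. Now apply (M2).
\end{proof}

\begin{corol}\label{torsion}
If $n\ge2$ and $\cM$ is a Mathieu subspace, then $\cM$ contains a positive integer $q$, and every element of $M$ is killed by a power of $q$.
\end{corol}

\begin{proof}
Take $k=c=1$, $t=0$ and $\lambda=a_1$. The hypothesis of Lemma \ref{halve} holds because $\p_1^{m+j}z_1^m=0$. So $m!^2\equiv m!\,a_1^mz_1^m\equiv0$ for some $m$. Then $q=m!^2$ satisfies (M1), hence (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} ii)]
Take $q$ as in Corollary \ref{torsion}. Integers prime to $q$ act injectively on $M$. So a factor $m!$ in an integer killing an element of $M$ can be replaced by $q^m$, and a factor $\binom Ni$ can be replaced by $q^{\lfloor\log_2N\rfloor}$.

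Put $y=z_1+z_3z_2$ and $w=(z_3,\ldots,z_n)$. Let $W_N$ be the $A$-span of the products $y^iz_2^jw^l$ with $i+j\le N$ and $l_3,\ldots,l_n\le N$. Let $e(N)$ be the least $e\ge0$ with $q^eW_N\subset\cM$, and let $\Gamma=\limsup e(N)/N$. Since $B_N\subset W_N$, it suffices to prove $\Gamma=0$.

\smallskip
\noindent{\it Claim.} Let $k\ge2$ and $C\ge0$ be integers. If $q^{Cm}y^{km}w^{m\gamma}\equiv0$ for all $\gamma\in\{0,\ldots,k\}^{n-2}$ and $m\gg0$, then $\Gamma\le C/(k-1)$.
\smallskip

Let $N=(k-1)m$, and let $i,l_3,\ldots,l_n\le N$. Write $l_3=m\gamma_3+j$ with $0\le j<m$, and take $\gamma_s=k$ for $s\ge4$. The operator
$$\p_1^{[km-j-i]}\p_2^{[j]}\prod_{s\ge4}\p_s^{[km-l_s]}$$
sends $y^{km}w^{m\gamma}$ to $y^iw^l$ times a product of $n-1$ binomial coefficients, each with upper entry at most $km$. So there is an $E=Cm+O(\log m)$ with $q^Ey^iw^l\equiv0$ for all such $i$ and $l$. Now apply the identity
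$$z_3^{l_3}\,\p_3^{[j]}g=\sum_{h=0}^{\min(j,l_3)}(-1)^h\binom{l_3}h\p_3^{[j-h]}(z_3^{l_3-h}g)$$
to $g=q^Ey^iz_4^{l_4}\cdots z_n^{l_n}$. It shows that $q^E\binom ijy^{i-j}z_2^jw^l\equiv0$ for all $j\le i$. Hence $e((k-1)m)\le Cm+O(\log m)$. The Claim follows, since $e(N)$ is non-decreasing.

Apply Lemma \ref{halve} with $t=z_3$, $c=w^\gamma$, $k=5$ and $\lambda=a_1^3$. Its hypothesis holds because $\p_1^{6m}y^{5m}=0$. We get
$$m!\,\frac{(5m)!}{(2m)!}\,y^{2m}w^{m\gamma}\equiv0\quad\text{for }m\gg0,$$
so $\Gamma\le6$ by the Claim.

Now let $\Gamma'>\Gamma$ be a real number, let $k\ge2$, and put $L=\lceil\Gamma'(k+1)/2\rceil$. For $m\gg0$ and $j\ge m$ we have
$$L(m+j)\ge\Gamma'(km+j)\ge e(km+j).$$
So Lemma \ref{halve} applies with $t=z_3$, $\lambda=q^L$ and $c=w^\gamma$, for every $\gamma\in\{0,\ldots,k\}^{n-2}$. By the Claim, $\Gamma\le(L+1)/(k-1)$. Letting $k\to\infty$ and then $\Gamma'\to\Gamma$ gives $\Gamma\le\Gamma/2$. Hence $\Gamma=0$.
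\end{proof}

Together with Proposition \ref{temp} and Corollary \ref{suff}, this proves Theorem \ref{main} for $n\ge3$.

\section{Necessity of the condition in two variables}\label{two}

\begin{theo}\label{n2}
If $n=2$, the sequence $a_1,a_2$ is regular, and $\cM$ is a Mathieu subspace, then $\phi(\fa)\ge1$.
\end{theo}

In Section \ref{three} the variable $z_3$ served as a generic slope for the linear form $y$. With no spare variable, we use algebraic integers $\theta$ as slopes. The difficulty is that the test polynomial must still have its coefficients in $A$. The following $p$-adic construction takes care of this.

Let $P=\Z[\xi_1,\xi_2,z_1,z_2]$, and let $P_{J,N}$ consist of the polynomials homogeneous of degree $J$ in $\xi$ and of degree $N$ in $z$. Let $\delta=\xi_1\p_2-\xi_2\p_1$. We map $P$ to $B$ by $\xi_i\mapsto a_i$, keeping the same names for the images. Then $\delta P$ maps into $\cM$, because $\delta=\xi_1(\p_2-\xi_2)-\xi_2(\p_1-\xi_1)$.

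\begin{lemma}\label{frob}
Let $Q>1$ be a power of a prime $p$. Let $\cO$ be a commutative ring which is free of rank $d\ge1$ over $\Z$, and let $\theta\in\cO$. Put $J=2(d+Q+dQ)$, $N=Q^2$ and $y=z_1+\theta z_2$. Then there exist $F\in P_{J,N}$, $g\in P\otimes\cO$, and positive integers $\ell_m$ with $v_p(\ell_m)=O(\log m)$, such that for all $m\ge1$
\begin{align}
\ell_mF^m&\in p^{2m}P_{Jm,Nm}+\delta P,\label{pure}\\
(Qm+1)\,gF^m&\in(Nm+Q)\,\xi_1^{Jm+2d}\,y^{Nm+Q-1}+\delta(P\otimes\cO).\label{mixed}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi\in\Z[T]$ be the characteristic polynomial of $\theta$, and let $r_i(T)$ be the remainder of $T^i$ on division by $\psi^2$. With $T=\xi_2/\xi_1$, put
$$\Psi=\xi_1^d\psi(T),\qquad G=\xi_1^{2d}\Big(\sum_{i=0}^Q\binom Qir_i(T)z_1^{Q-i}z_2^i+\psi(T)z_2^Q\Big)\in P_{2d,Q}.$$
Expand
$$G(s):=e^{s\delta}G=G(\xi_1,\xi_2,z_1-s\xi_2,z_2+s\xi_1)=\sum_{i=0}^Qg_is^i,\qquad g_i\in P.$$
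After inverting $\xi_1$, the polynomial $G$ is congruent to $\xi_1^{2d}(z_1+Tz_2)^Q+\xi_1^d\Psi z_2^Q$ modulo $\Psi^2$. Also $\delta(z_1+Tz_2)=0$, and $\xi_1$ is a non-zero-divisor modulo the powers of $\Psi$. So $\Psi$ divides $g_i$ for $i\ge1$, and $g_Q=\Psi R$, where $R\in P_{d+Q,0}$ is congruent to $\xi_1^{d+Q}$ modulo $\Psi$. In particular $p$ does not divide $R$. Modulo $p$, $G$ is a $\Z[\xi]$-linear combination of $z_1^Q$ and $z_2^Q$. Therefore
\begin{equation}\label{middle}
p\Psi\text{ divides }g_i\quad\text{for }0<i<Q.
\end{equation}
We take $F=R^2G^Q$ and $\ell_m=Q\cdot\mathrm{lcm}(1,2,\ldots,Nm+1)$.

Let $s_1,\ldots,s_Q$ be the roots of $G(s)$ in an algebraic closure of the fraction field of $P$, and extend $\delta$ to this field. Applying $\delta$ to the coefficients of $G(s)$ gives $G'(s)$. Comparing logarithmic derivatives, we find $\delta s_j=-1$. Hence $\delta\int_0^{s_j}G(s)^{Qm}ds=-G^{Qm}$, and
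$$Y=-\frac{\ell_m}Q\sum_{j=1}^Q\int_0^{s_j}G(s)^{Qm}\,ds\qquad\text{satisfies}\qquad\delta Y=\ell_mG^{Qm}.$$
Regard the $g_i$ for a moment as indeterminates, $g_i$ having weight $i$. The power sum $\sum_js_j^r$ is an integer polynomial in the $g_i/g_Q$, of weight $-r$. The coefficient of $s^{r-1}$ in $G(s)^{Qm}$ has weight $r-1$. So $Y$ is an integer combination of monomials
$$g_Q^{-e}\prod_{i<Q}g_i^{n_i}\qquad\text{with}\qquad\sum_{i<Q}in_i=Qe-1.$$
Here $e\ge1$, and $Qe-1\ge(Q-1)e$ forces $n_1+\cdots+n_{Q-1}\ge e$. By (\ref{middle}) such a monomial lies in $(p/R)^eP$. Thus $R^{2m}Y\in Y_0+p^{2m}P[1/R]$ for some $Y_0\in P$. As $\delta R=0$, we get
$$\ell_mF^m-\delta Y_0\in P\cap p^{2m}P[1/R]=p^{2m}P.$$
Taking the component of bidegree $(Jm,Nm)$ proves (\ref{pure}).

For (\ref{mixed}) let $b=\xi_2-\theta\xi_1$. This non-zero-divisor of $P\otimes\cO$ divides $\Psi$, hence divides $g_1=\delta G$. Put $g=-\delta G/b$, so that
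$$(Qm+1)gF^m=-\delta(R^{2m}G^{Qm+1})/b.$$
Modulo $b$, the polynomials $G$ and $R$ reduce to $\xi_1^{2d}y^Q$ and $\xi_1^{d+Q}$. So $R^{2m}G^{Qm+1}$ differs from $\xi_1^{Jm+2d}y^{Nm+Q}$ by a multiple of $b$. Since $\delta b=0$ and $\delta y=-b$, (\ref{mixed}) follows.
\end{proof}

Assuming $\phi(\fa)<1$, we will use the lemma to show that the initial form of a certain power of $p$ vanishes to high order at more slopes $\theta$ than its degree allows. We write $(x)_i=x(x+1)\cdots(x+i-1)$.

\begin{proof}[Proof of Theorem \ref{n2}]
By Corollary \ref{torsion} and Lemma \ref{Lambda}, $\fa$ contains a positive integer $q$. Suppose $\phi(\fa)<1$. By Remark \ref{index} there is a prime $p\,|\,q$ for which $\nu=\nu_p$ satisfies $0<\nu<p-1$.

We may replace $A$ by $A_{(p)}$. Indeed, let $f\in A_{(p)}[z]$ satisfy (M1) over $A_{(p)}$, and let $q'$ be the part of $q$ prime to $p$. After multiplying $f$ by an integer prime to $p$, we can lift it to $q'^{\,D+1}B_D$ for some $D$. By (\ref{basic}) the class of $f^m$ in $M$ is then killed by a power of $p$, so it is zero for $m\gg0$. Thus $f$ satisfies (M2) over $A$, and hence over $A_{(p)}$.

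\smallskip
\noindent{\it Step 1: the parameters.} Fix an integer $L>4+2/\nu$ and put $\tau=p^L$. With $J$ and $N$ as in Lemma \ref{frob}, put
$$\gamma=\frac{N-J}\nu-\frac N{p-1}\ \ge\ \Big(\frac1\nu-\frac1{p-1}\Big)Q^2-\frac{6dQ}\nu.$$
For each $d$ there is a power $Q=O(d)$ of $p$ with $\gamma\ge2$. So we can fix $d$ and $Q$ such that
$$\gamma\ge2\qquad\text{and}\qquad p^d>8LQ^2.$$
Let $e=\lfloor\gamma\rfloor-1$. Then $e\ge1$ and $\gamma-2<e\le\gamma-1$.

Let $\cO$ be the quotient of $\Z[T]$ by a monic polynomial of degree $d$ which is irreducible modulo $p$. Let $\Theta\subset\cO$ be a set of representatives for the field $\cO/p\cO$, and put $A'=A\otimes\cO$. In Steps 2 to 4 we fix $\theta\in\Theta$ and take $F$, $g$ and $y$ from Lemma \ref{frob}.

\smallskip
\noindent{\it Step 2: a polynomial satisfying {\rm(M1)}.} Let $S=\xi_1z_1+\xi_2z_2$, so that $\delta S=0$. If $Z$ is homogeneous of degree $D$ in $z$, then $SZ\equiv\p_1(z_1Z)+\p_2(z_2Z)=(D+2)Z$. Hence
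\begin{equation}\label{euler}
S^iZ\equiv(D+2)_i\,Z.
\end{equation}
Let $\sigma$ be the ring endomorphism of $P$ which fixes $\xi_1$ and $z_2$ and has
$$\sigma(\xi_2)=\xi_2-\tau S\xi_1,\qquad\sigma(z_1)=z_1+\tau Sz_2.$$
Checking on the generators shows that $\sigma$ commutes with $\delta$. Put $f=p^e\sigma(F)$.

We have $\sigma(P_{Jm,Nm})\subset\sum_iS^iP_{Jm,Nm}$, and $p^{em}/\ell_m\in\Z_{(p)}$ for $m\gg0$. By (\ref{pure}) and (\ref{euler}), the class of $f^m$ lies in $(p^{(e+2)m}/\ell_m)\,\fa^{Jm}M_{Nm}$. By (\ref{basic}) it therefore lies in $p^cM_{(N-J)m}$, with
$$c=\Big(e+2+\frac J{p-1}\Big)m+O(\log m).$$
The inequality $e+2>\gamma$ says that $e+2+\frac J{p-1}>\big(\frac1\nu-\frac1{p-1}\big)(N-J)$. So Lemma \ref{growth} shows that $f^m\equiv0$ for $m\gg0$.

\smallskip
\noindent{\it Step 3: the consequence of {\rm(M2)}.} By hypothesis $f$ satisfies (M2), and by linearity it does so over $A'$ as well. Put
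$$K=Nm+Q,\qquad r=K-1-Jm-2d=(N-J)m+O(1).$$
Applying $\sigma$ to (\ref{mixed}) and using (\ref{euler}), we obtain for $m\gg0$
$$0\equiv p^{em}Ka_1^{Jm+2d}(y+\tau Sz_2)^{K-1}\equiv p^{em}Ka_1^{Jm+2d}\sum_i\binom{K-1}i\mu_i\,y^{K-1-i}z_2^i,$$
where $\mu_i=\tau^i(K+1)_i$.

In the coordinates $y,z_2$, the module $\cM\otimes\cO$ is the one attached to the regular sequence $a_1,b$ of $A'$, where $b=a_2-\theta a_1$. Let $\eta_{j,i}$ and $\Lambda$ refer to this sequence. Applying $\Lambda$ gives
$$p^{em}K!\sum_{i=0}^r\mu_i\,\eta_{r-i,i}=0.$$
Since $e\le\gamma-1$, we have $v_p(p^{em}K!)\le r/\nu-m+O(1)$. Let $E$ be the least integer such that $E\ge m+v_p(p^{em}K!)$ and $p^E\in\fa^{r+1}$. Then $E$ does not depend on $\theta$, it satisfies $E\le r/\nu+o(m)$, and
\begin{equation}\label{relation}
p^{E-m}\sum_{i=0}^r\mu_i\,\eta_{r-i,i}=0,\qquad\qquad p^E\eta_{j,i}=0\quad\text{for }i+j\le r.
\end{equation}

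\smallskip
\noindent{\it Step 4: separating the terms.} Take $m=4Lh$ with $h$ a large integer, so that $\tau^{2h}=p^{m/2}$ and $r\ge4h$. For $0\le j<2h$, multiply the first relation in (\ref{relation}) by $\tau^{2h-j}a_1^{2h-j}b^j$. Since $\mu_{i+j}=\tau^j(K+1+i)_j\,\mu_i$, this gives
$$p^{E-m/2}\sum_{i\ge0}(K+1+i)_j\,\mu_i\,\eta_{r-2h-i,i}=0.$$
The terms with $i\ge2h$ vanish, because there $p^{m/2}$ divides $\mu_i$. The polynomial $(K+1+X)_j$ is monic of degree $j$ in $X$. So we may replace $(K+1+i)_j$ by $\chi(i)$, for any $\chi\in\Z[X]$ of degree less than $2h$. Taking for $\chi$ the product of all but one of $X,X-1,\ldots,X-2h+1$, we find
$$p^{E-m/2}\,(2h)!\,\mu_i\,\eta_{r-2h-i,i}=0\qquad\text{for }0\le i<2h.$$
For $i\le h$ we have $v_p((2h)!\,\mu_i)\le(L+3)h+O(\log h)$, since $(K+1)_i=i!\binom{K+i}i$. Put $E'=E-(L-4)h$, which is positive. For $h\gg0$ we conclude that
\begin{equation}\label{killed}
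p^{E'}\eta_{j,i}=0\qquad\text{whenever $i\le h$ and $i+j\le r-2h$.}
\end{equation}

\smallskip
\noindent{\it Step 5: counting roots.} Take $h$ so large that (\ref{killed}) holds for every $\theta\in\Theta$. Let $D=\ord(p^{E'})$, computed in $A$. Since $\nu(L-4)>2$, for $h\gg0$ we have
$$D\le\nu E'\le r-\nu(L-4)h+o(h)\le r-2h.$$
Write $p^{E'}=X(a_1,a_2)$, where $X$ is a form of degree $D$ over $A$. Not all coefficients of $X$ lie in $\fa$.

For $\theta\in\Theta$ expand $X(1,T)=\sum X_i(T-\theta)^i$, so that $p^{E'}=\sum X_ia_1^{D-i}b^i$. By (\ref{killed}), (\ref{coeff}) and Lemma \ref{Lambda}, we have $X_i\in\fa A'$ for $i\le h$. Thus $(T-\theta)^h$ divides $X(1,T)$ in $(A'/\fa A')[T]$. These $p^d$ monic divisors are pairwise comaximal, because $p$ is nilpotent in $A'/\fa A'$. So their product divides $X(1,T)$. But
$$D\le K\le2Q^2m=8LQ^2h<p^dh.$$
Hence all coefficients of $X$ lie in $\fa A'\cap A=\fa$, a contradiction.
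\end{proof}

\section{The Image Conjecture in one variable}\label{one}

The remaining case of Theorem \ref{main} is contained in the following more precise statement.

\begin{theo}\label{onevar}
Let $a$ be a non-zero-divisor in a commutative ring $A$, and let $\cM=(\p_z-a)A[z]$. For $f=\sum_{i=0}^dc_iz^i$, each of {\rm(M1)} and {\rm(M2)} is equivalent to the existence of $N\ge1$ such that
\begin{equation}\label{cond}
c_i^N\in aA\qquad\text{and}\qquad(iN)!\,c_i^N\in a^{iN+1}A\qquad\text{for }0\le i\le d.
\end{equation}
\end{theo}

As in \cite{EWZ}, the proof rests on the linear map $\cL$ given by $\cL(U^j)=j!$. It satisfies
\begin{equation}\label{parts}
\cL(G-G')=G(0)
\end{equation}
for every polynomial $G$ in $U$. We will appeal to Theorem \ref{nonarch}, whose proof is independent of this section.

For a field with a non-archimedean absolute value, put $\rho=\lim|N!|^{1/N}$. Thus $\rho=1$ if the residue field has characteristic zero, and $\rho=|p|^{1/(p-1)}$ if it has characteristic $p$.

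\begin{lemma}\label{val}
If $A$ is a valuation ring, then {\rm(M1)} implies {\rm(\ref{cond})} for some $N$.
\end{lemma}

\begin{proof}
We may assume $a$ is not a unit. Let $V$ be the localization of $A/\bigcap_ja^jA$ at the radical of $a$. It is a valuation ring of rank one, and $0<|a|<1$ for its absolute value. It suffices to prove
\begin{equation}\label{ineq}
|c_i|<1\qquad\text{and}\qquad|c_i|\rho^i<|a|^i\qquad\text{for all }i.
\end{equation}
For then $|c_i^N|<|a|$ and $|(iN)!\,c_i^N|<|a|^{iN+1}$ when $N$ is large. These strict inequalities give (\ref{cond}), since divisibility in $A$ is a total preorder.

If $\rho\le|a|$ then $\phi(aV)\ge1$. So $|c_i|<1$ by Corollary \ref{suff}, and (\ref{ineq}) follows.

If $\rho>|a|$ then $V$ has characteristic zero. Put $F(U)=f(U/a)$. For $m\gg0$ we have $f^m=(\p_z-a)h_m$ with $h_m\in V[z]$. By (\ref{parts}), $\cL(F^m)=-ah_m(0)$, so $|\cL(F^m)|<1$. Theorem \ref{nonarch} now gives $|c_i|(\rho/|a|)^i<1$ for all $i$, and again (\ref{ineq}) follows.
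\end{proof}

\begin{proof}[Proof of Theorem \ref{onevar}]
Clearly (M2) implies (M1).

Assume (M1). Consider the homomorphisms $A\to V$ to valuation rings in which $a\ne0$. By Lemma \ref{val}, in each such $V$ the condition (\ref{cond}) holds for some $N$. It then holds for all multiples of $N$, because $(iN)!^k$ divides $(iNk)!$. One $N$ works for all $V$. Otherwise choose $V_r$ in which (\ref{cond}) fails for $N=r!$. A non-principal ultraproduct of the $V_r$ would be a valuation ring with $a\ne0$ in which (\ref{cond}) fails for every $N$.

For this $N$, let $x\in A[1/a]$ be any of the elements $c_i^N/a$ and $(iN)!\,c_i^N/a^{iN+1}$. We claim $x$ is integral over $A$. If not, the values at $x$ of the monic polynomials over $A$ form a multiplicative set without $0$, so some prime of $A[1/a]$ avoids them. In the residue field of this prime, $x$ is not integral over the image of $A$. So some valuation ring of that field contains the image of $A$ but not $x$, contrary to the choice of $N$.

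Hence there is a $k\ge1$ with $a^{k-1}A[x]\subset A$ for each of these elements $x$. In particular $a^kx^k\in aA$. This gives (\ref{cond}) in $A$, with $Nk$ in place of $N$.

Finally assume (\ref{cond}). For $j\ge dN$ and $e\ge0$ we have
\begin{equation}\label{block}
a^j(c_iz^i)^Nz^e\equiv a^{j-iN}(iN)!\,c_i^N\binom{e+iN}ez^e\in Aa^{j+1}z^e.
\end{equation}
Fix $e_0$ and expand $z^{e_0}f^m$. Each term is a product of $s\ge m/N-d-1$ blocks of the form $(c_iz^i)^N$ and a term of bounded degree. For large $m$, use $dN$ of the blocks to supply a factor $a^{dN}$, and remove the other blocks one at a time by (\ref{block}). The result lies in $Aa^sz^e$, with $e$ bounded independently of $m$. By (\ref{basic}) it lies in $\cM$ for $m\gg0$. This proves (M2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
In characteristic $p$, $\cM$ is $p$-tempered. By Theorem \ref{general} i) we need only identify $A\cap\cM$ with the given colon ideal. Let $B^\circ$ be the span of the monomials with all exponents less than $p$. Then $B=\bigoplus_\gamma z^{p\gamma}B^\circ$, and the $\p_i$ preserve each summand. Moreover $B^\circ$ is free of rank one over $A[\p_1,\ldots,\p_n]/(\p_1^p,\ldots,\p_n^p)$, with generator $(z_1\cdots z_n)^{p-1}$. So the image of $B^\circ$ in $M$ is isomorphic to $A/(a_1^p,\ldots,a_n^p)$, and $1$ corresponds to $\pm(a_1\cdots a_n)^{p-1}$. This proves i).

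In characteristic zero the case $n\ge2$ follows from Corollary \ref{torsion}. For $n=1$, let $I$ be the ideal of elements killed by a power of $a_1$. If $a_1^sc=0$, then $cz^j\equiv\frac{j!}{(j+s)!}a_1^scz^{j+s}=0$. So $I[z]\subset\cM$, and we can apply Theorem \ref{onevar} over $A/I$.
\end{proof}

\section{The Factorial Conjecture over a non-archimedean field}\label{fact}

The Factorial Conjecture in one variable, proved in \cite{EWZ} (Theorem 4.9 and Remark 2.9), says that over a field of characteristic zero no nonzero $F$ has $\cL(F^m)=0$ for all $m\ge1$. It is the case of the trivial absolute value in the next theorem, and we use it in the proof.

\begin{theo}\label{nonarch}
Let $K$ be a field of characteristic zero with a non-archimedean absolute value. For $F=\sum b_iU^i\in K[U]$ put $\|F\|=\max|b_i|\rho^i$. Then
$$|\cL(F^m)|\ge\|F\|^m\qquad\text{for infinitely many }m.$$
\end{theo}

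We first show that a bound on the numbers $\cL(F^m)$ spreads to the numbers $\cL(GF^m)$.

\begin{lemma}\label{cyclic}
Let $F\in K[U]$ have degree $d\ge1$, and suppose $|\cL(F^m)|$ is bounded. Then for each $G\in K[U]$ there is a nonzero $R\in K[F]$ such that $|\cL(RGF^m)|$ is bounded.
\end{lemma}

\begin{proof}
Let $V_0$ be the $K[F]$-module of those $G\in K[U]$ for which $|\cL(GF^m)|$ is bounded. Let $V$ be its $K(F)$-span in $K(U)$. We have $1\in V$, and we must show that $V=K(U)$.

Put $\Delta G=G/F'-(G/F')'$. We claim that $\Delta V\subset V$. Let $G\in V$. Every nonzero polynomial divides a nonzero element of $K[F]$. So there is a nonzero polynomial $h$ with $h(F)G\in V_0$ and $h(F)G/F'\in UK[U]$. Applying (\ref{parts}) to $h(F)^2F^mG/F'$ gives
$$\cL\big(h(F)^2F^m\Delta G\big)=2\,\cL\big(h(F)h'(F)F^mG\big)+m\,\cL\big(h(F)^2F^{m-1}G\big),$$
and the same computation with $m=0$ shows that $h(F)^2\Delta G$ is a polynomial. The right side is bounded, since $|m|\le1$. This proves the claim.

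The operator $\Delta$ lowers the degree of a nonzero rational function by exactly $d-1$. So $1,\Delta1,\ldots,\Delta^{d-1}1$ have distinct degrees modulo $d$. They are therefore linearly independent over $K(F)$. As $[K(U):K(F)]=d$, we get $V=K(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonarch}]
We may assume that $K$ is algebraically closed and $\|F\|=1$.

Suppose the residue field has characteristic zero. Then the reduction $\bar F$ is nonzero. The result of \cite{EWZ} just quoted, applied to the powers of $\bar F$, gives $\cL(\bar F^m)\ne0$ for infinitely many $m$, as required.

Now suppose the residue characteristic is $p$. Choose $\pi\in K$ with $|\pi|=\rho$, and put $x=U/\pi$. For $s>1$ consider the multiplicative norm $\|\sum g_jx^j\|_s=\max|g_j|s^j$. If $S_p(N)$ is the sum of the digits of $N$ in base $p$, then
$$|\cL(x^N)|=\rho^{-S_p(N)}.$$
This grows at most polynomially in $N$, so $\cL$ is continuous for each norm $\|\cdot\|_s$. Let $cx^r$ be the term of $F$ of highest degree with $|c|=1$. For all $s>1$ close enough to $1$ we have
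\begin{equation}\label{dominant}
\|F-cx^r\|_s<s^r.
\end{equation}
If $r=0$, then $(F/c)^{p^k}\to1$ in this norm. So $|\cL(F^{p^k})|=1$ for large $k$, and we are done.

If $r\ge1$ we show that $|\cL(F^m)|$ is unbounded. Suppose not. By Lemma \ref{cyclic} there are a nonzero $R\in K[U]$ and a constant $C$ with
$$|\cL(Rx^iF^m)|\le C\qquad\text{for }0\le i<r\text{ and }m\ge0.$$
Put $u_N=|\cL(Rx^N)|$. For $s$ as in (\ref{dominant}), the sequence $u_Ns^{-N}$ tends to zero. So it attains its maximum $u$, say at $N=i+mr$ with $0\le i<r$. By (\ref{dominant}) we have $x^iF^m=c^mx^N+G$ with $\|G\|_s<s^N$. If $u>0$, then $|\cL(RG)|\le u\|G\|_s<u_N$, and so
$$u\le u_N=|\cL(Rx^iF^m)|\le C.$$
Thus $u_N\le Cs^N$ for every $N$. Letting $s\to1$ shows that the sequence $u_N$ is bounded.

On the other hand $\cL(RU^N)=N!\,\chi(N)$, where $\chi$ is a nonzero polynomial of the same degree as $R$. Hence $u_N=\rho^{-S_p(N)}|\chi(N)|$. Choose a positive integer $j$ with $\chi(-j)\ne0$, and let $N=p^k-j$. As $k\to\infty$ we have $\chi(N)\to\chi(-j)$ and $S_p(N)\to\infty$. So $u_N\to\infty$, a contradiction.
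\end{proof}

This completes the proof of Theorem \ref{onevar}, and with it the proof of Theorem \ref{main}.

\end{document}
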